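\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{claim}[thm]{Claim}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cmatch}{c_{\mathrm{match}}}
\newcommand{\csubst}{c_{\mathrm{subst}}}
\newcommand{\cdelx}{c_{\textup{del-x}}}
\newcommand{\cdely}{c_{\textup{del-y}}}
\newcommand{\EDITallc}{\textup{Edit}(\cdelx,\cdely,\cmatch,\csubst)}
\newcommand{\dDTW}{\delta_{\textup{DTW}}}
\newcommand{\enc}{\mathrm{enc}}
\newcommand{\gain}{\mathrm{gain}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\sym}[1]{\mathtt{#1}}

\title{Short Proofs of the Quadratic Conditional Lower Bounds\\ for Binary Edit Distance and Dynamic Time Warping}
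\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bringmann and K\"unnemann [FOCS'15] showed that the Strong Exponential Time Hypothesis excludes $\Oh(N^{2-\eps})$ algorithms for dynamic time warping on one-dimensional curves, and for edit distance on binary strings under every non-trivial choice of the four operation costs. Their proof nests a problem-specific alignment gadget three times.

We prove these theorems by two direct reductions from Orthogonal Vectors, each about a page long. For edit distance, we construct two binary strings such that all zeroes of the first and all ones of the second can be matched simultaneously if and only if there is an orthogonal pair. This one construction serves all operation costs, including longest common subsequence and Levenshtein distance. For dynamic time warping, our reduction also covers curves of unbalanced lengths, and it needs only the values $\{0,1,2\}$ in place of $\{0,1,2,4,8\}$.
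\end{abstract}

\section{Introduction}

The textbook algorithms for comparing two sequences take quadratic time, and half a century of research has not lowered the exponent. Since 2015 there has been an explanation in the form of \emph{conditional lower bounds}~\cite{ABV15,BI15,BK15}: a smaller exponent would refute the Strong Exponential Time Hypothesis of Impagliazzo and Paturi~\cite{IP01}.

\paragraph{Hypothesis SETH:} \emph{For every $\eps>0$ there is a $k$ such that $k$-SAT on $r$ variables has no $\Oh(2^{(1-\eps)r})$ algorithm.}

\medskip
The lower bounds of Bringmann and K\"unnemann~\cite{BK15} hold already for binary strings with arbitrary non-trivial costs, and for curves on the line. Much of the length of their proof is due to these restrictions. In this paper we obtain the same bounds with much less work. The problems are the following.

\paragraph{Edit Distance}
Two strings $x,y$ are read from left to right. In each step we delete a symbol of $x$, delete a symbol of $y$, match two equal symbols, or substitute two different ones, at fixed rational costs $\cdelx,\cdely,\cmatch,\csubst$. The problem $\EDITallc$ asks for the least total cost. Levenshtein distance is $\textup{Edit}(1,1,0,1)$, and $\textup{Edit}(1,1,0,2)$ amounts to finding the length of a longest common subsequence (LCS).

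\paragraph{Dynamic Time Warping (DTW)}
A one-dimensional curve is a sequence of real numbers. We walk along two curves, advancing in one or both of them in each step, and at every point in time we pay the distance between the two current entries. DTW asks for the least total payment.

\subsection{Our Results}

We give new, self-contained proofs of the main results of~\cite{BK15}, which are Theorems 1.1--1.3 there as well.

\paragraph{Dynamic Time Warping}
The first theorem is stated in~\cite{BK15} for the larger set of values $\{0,1,2,4,8\}$.

\begin{thm}\label{thm:dtw}
Assume SETH and let $\eps>0$. No algorithm computes the DTW distance of curves of length at most $N$ with values in $\{0,1,2\}$ in time $\Oh(N^{2-\eps})$.
\end{thm}

\paragraph{Edit Distance}
The second theorem classifies all choices of costs.

\begin{thm}\label{thm:edit}
If $\csubst=\cmatch$ or $\cdelx+\cdely\le\min\{\cmatch,\csubst\}$, then the edit distance can be computed from the two lengths in constant time. For all other costs and all $\eps>0$, SETH excludes an $\Oh(N^{2-\eps})$ algorithm for $\EDITallc$ on binary strings of length at most $N$.
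\end{thm}

\paragraph{Unbalanced Inputs}
For DTW, the product of the two lengths remains a barrier when one curve is much shorter. Here, too, three values replace the five of~\cite{BK15}.

\begin{thm}\label{thm:unbalanced}
Assume SETH and let $\eps>0$ and $0<\alpha<1$. No algorithm computes the DTW distance of curves of lengths $N$ and $M=N^{\alpha\pm o(1)}$ with values in $\{0,1,2\}$ in time $\Oh((NM)^{1-\eps})$.
\end{thm}

\subsection{Technical Contribution}

The proof in~\cite{BK15} rests on an \emph{alignment gadget}, which combines two lists of sequences into two sequences. It is applied once to assemble vectors from coordinates, once to normalize the resulting distances, and once to combine all vectors. As the gadget must accept its own outputs as inputs, its analysis has to bound the cost of every possible misalignment. For edit distance this takes guards that depend on $\csubst$, control of the density of ones in all prefixes, and an estimate of the displacement of each guard block. For DTW it takes exchange arguments on the structure of optimal traversals.

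We instead write down an obvious bound and ask only whether it is attained. A common subsequence of binary strings $x,y$ has at most as many zeroes as $x$ and at most as many ones as $y$. In the case of equality, no zero of $x$ and no one of $y$ is left unmatched. So a misalignment need not be shown to be expensive: it is ruled out as soon as it loses a single such symbol. A fixed code of length 13 then suffices to keep the strings in step, and we need neither nesting nor normalization. The operation costs enter only in one final inequality.

For DTW we argue in the same spirit. Counting symbols bounds how much one vector gadget can save against \emph{any} piece of the other curve, and equality certifies an orthogonal pair. Summing these bounds requires no knowledge of how optimal traversals look.

\subsection{Related Work}

The closest work is~\cite{BK15}, and we know of no proof of Theorem~\ref{thm:edit} that avoids its gadget. The reductions of Backurs and Indyk~\cite{BI15} for Levenshtein distance and of Abboud, Backurs, and Vassilevska Williams~\cite{ABV15} for LCS use larger alphabets. The later binary constructions in~\cite{AHVW16,BK18} build on~\cite{BK15}. The exact embedding into binary strings of Bhattacharya et al.~\cite{BDGK24} has quasi-polynomial length, so it does not transfer quadratic lower bounds.

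For DTW, Kuszmaul~\cite{Kus19} proved hardness over three letters for balanced lengths. His short reduction starts from binary edit distance and thus relies on~\cite{BK15}. Two letters admit a linear-time algorithm~\cite{Kus21}. Recently, Boneh, Golan, and Kociumaka~\cite{BGK26} proved lower bounds for small distances over five letters, and Wang~\cite{Wan26} proved hardness of approximation over three letters. Their reductions have further goals and are more involved than ours.

Several of our ingredients are borrowed. From~\cite{BK15} we take the doubled list of vectors, the padding with zeroes, the normalization of the operation costs, and the use of the largest value as a separator for DTW. Dummy vectors are used in~\cite{ABV15,BI15,BK15}. Making a pattern start and end on different tracks, so that changing tracks requires an orthogonal pair, is an idea from the lower bounds for regular expressions of Backurs and Indyk~\cite{BI16}; see also Day et al.~\cite{DKMS22} for subsequences with bounded gaps. Run lengths encode coordinates for DTW in~\cite{BGK26}. The symbol-counting bound underlies the folklore $1/2$-approximation of binary LCS, see~\cite{RS20}. To our knowledge, it has not been observed before that deciding whether this bound is attained is already hard, and that this gives Theorem~\ref{thm:edit} for all costs at once.

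\subsection{Organization}

Section~\ref{sec:prelim} contains definitions and hardness assumptions. We present the binary strings in Section~\ref{sec:lcs} and deduce Theorem~\ref{thm:edit} in Section~\ref{sec:edit}. Theorems~\ref{thm:dtw} and~\ref{thm:unbalanced} are proven in Section~\ref{sec:dtw}. None of this uses the general framework theorem~\cite[Theorem~3.3]{BK15}. For completeness, Section~\ref{sec:framework} shows that one of our ideas shortens its proof, too.

\section{Preliminaries}\label{sec:prelim}

We write $|x|$ for the length of a sequence $x$ and $\#_c(x)$ for its number of entries equal to $c$. A \emph{substring} is a contiguous part of $x$, and a \emph{run} is a maximal substring of equal entries.

\paragraph{Edit Distance}
An \emph{alignment} of $x$ and $y$ is a set of pairs of positions $(i_1,j_1),\dots,(i_k,j_k)$ with $i_1<\dots<i_k$ and $j_1<\dots<j_k$. The two positions in a pair are \emph{partners}. A pair $(i,j)$ is a \emph{match} if $x[i]=y[j]$ and a \emph{substitution} otherwise. Positions without a partner are deleted. The edit distance is the minimum, over all alignments, of the total cost of these operations.

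\paragraph{Dynamic Time Warping (DTW)}
A \emph{traversal} of curves $x,y$ is a sequence of pairs of positions from $(1,1)$ to $(|x|,|y|)$ in which each step increases one or both components by one. For each of its pairs $(i,j)$ we say that $x[i]$ is \emph{visited with} $y[j]$, at a cost of $|x[i]-y[j]|$. The least total cost of a traversal is $\dDTW(x,y)$.

\subsection{Hardness Assumptions}

An instance of \emph{Orthogonal Vectors} (OV) consists of $a_1,\dots,a_n,b_1,\dots,b_m\in\{0,1\}^d$ with $m\le n$. The task is to decide whether there is an \emph{orthogonal pair}, that is, whether $\langle a_i,b_j\rangle=\sum_k a_i[k]b_j[k]=0$ for some $i,j$. By adding a zero coordinate we may assume $d\ge2$. As in~\cite{BK15}, we only need the following consequences of SETH.

\paragraph{Orthogonal Vectors Hypothesis (OVH):} \emph{OV with $m=n$ has no $\Oh(n^{2-\eps}\poly(d))$ algorithm, for any $\eps>0$.}

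\paragraph{Unbalanced Orthogonal Vectors Hypothesis (UOVH):} \emph{OV with $m=\Theta(n^\alpha)$ and $d\le n^{o(1)}$ has no $\Oh((nm)^{1-\eps})$ algorithm, for any $0<\alpha\le1$ and $\eps>0$.}

\begin{lem}[Williams~\cite{Wil05}]\label{lem:ov}
If SETH holds, then so do OVH and UOVH.
\end{lem}
\begin{proof}
A $k$-CNF formula on $r$ variables has $d=\Oh(r^k)$ distinct clauses, and we may assume that $r$ is even. Split the variables into the first $\lceil r/(1+\alpha)\rceil$ and the rest, taking $\alpha=1$ for OVH. For each assignment to either part, list the indicator vector of the clauses in which it makes no literal true. Orthogonal pairs correspond to satisfying assignments. We have $nm=2^r$ and $m=\Theta(n^\alpha)$, and $d$ is polylogarithmic in $n$. So an algorithm refuting either hypothesis solves $k$-SAT in time $\Oh(2^{(1-\eps')r})$ for some $\eps'>0$ independent of $k$.
\end{proof}

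\section{Longest Common Subsequence}\label{sec:lcs}

Every match between binary strings $x,y$ uses either a zero of $x$ or a one of $y$. Hence an alignment has at most $\#_0(x)+\#_1(y)$ matches. We call it \emph{perfect} if it attains this bound, that is, if it matches every zero of $x$ and every one of $y$.

We first turn an OV instance into two sequences of small numbers, and then write these numbers in unary.

\begin{defn}\label{def:strings}
Given an OV instance, set $a_{n+i}:=a_i$ for $1\le i\le n$. Define the sequences of length $2d-1$
\begin{align*}
X(a)&:=(4-a[1],\;4,\;4-a[2],\;4,\;\dots,\;4,\;4-a[d]),\\
Y(b)&:=(3+b[1],\;3,\;3+b[2],\;3,\;\dots,\;3,\;3+b[d]),
\end{align*}
and concatenate them to
\begin{align*}
p&:=5\;\;X(a_1)\;\;5\;\;X(a_2)\;\;5\;\dots\;5\;\;X(a_{2n})\;\;5,\\
q&:=5\;\;0\;\;Y(b_1)\;\;0\;\;Y(b_2)\;\;0\;\dots\;0\;\;Y(b_m)\;\;0\;\;5.
\end{align*}
Let $\enc$ replace each number $v$ by the \emph{cell} $\sym1^{v}\sym0^{13-v}$. The binary strings are
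\[
x:=\enc(p),\qquad y:=\sym0^{|x|}\;\enc(q)\;\sym0^{|x|}.
\]
\end{defn}

We number the positions of $p$ and $q$, and their cells, starting from $0$. In $p$, the 5s are exactly at the multiples of $2d$, all entries at even positions are at least 4, and all entries are at least 3. In $q$, the two 5s are at positions $0$ and $2dm+2$, and all 4s are at even positions. The coordinates are stored at
\begin{equation}\label{eq:coords}
p[2d(i-1)+2k-1]=4-a_i[k],\qquad q[2d(j-1)+2k]=3+b_j[k].
\end{equation}
Note that $3+b_j[k]\le4-a_i[k]$ holds if and only if $a_i[k]b_j[k]=0$.

The idea is that a perfect alignment places $q$ below $p$, entry by entry, and may only drop 0s of $q$. To get both 5s below 5s, it has to drop at least two 0s. Between the first two dropped 0s, coordinates face coordinates (see Figure~\ref{fig:shift}).

\begin{figure}[ht]
\[
\begin{array}{c|ccccc|ccc|ccccc}
p & 5&*&4&*&5& 4-a_i[1]&4&4-a_i[2] &5&*&4&*&5\\[2pt]
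q' & 5&0&*&3&*& 3+b_j[1]&3&3+b_j[2] &*&3&*&0&5
\end{array}
\]
\caption{A part of $p$ above $q$, after dropping the two 0s next to $Y(b_j)$. Here $d=2$, $m=3$, $j=2$, and each $*$ is 3 or 4.}
\label{fig:shift}
\end{figure}

\begin{lem}\label{lem:perfect}
For the strings of Definition~\ref{def:strings}, the following are equivalent.
\begin{enumerate}
\item[(1)] There is an orthogonal pair.
\item[(2)] There is a perfect alignment in which every position of $x$ has a partner.
\item[(3)] There is a perfect alignment.
\end{enumerate}
\end{lem}

Thus an LCS of $x$ and $y$ has length $\#_0(x)+\#_1(y)$ if and only if there is an orthogonal pair. Since the strings have length $\Oh(nd)$ and can be written down in linear time, this is the lower bound for binary LCS. Statement (2) will take care of all other costs.

\begin{proof}[Proof of Lemma~\ref{lem:perfect}]
We first show that (1) implies (2). Let $\langle a_i,b_j\rangle=0$. Replacing $i$ by $i+n$ if necessary, we have $0\le i-j<n$. Remove the two 0s next to $Y(b_j)$ from $q$, which leaves $2dm+1$ entries. Prepend $2d(i-j)$ entries 0, and append entries 0 until the length is $|p|=4dn+1$. The resulting sequence $q'$ is entrywise at most $p$:
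\begin{itemize}
\item The two 5s are now at multiples of $2d$.
\item Each 4 outside $Y(b_j)$ is still at an even position.
\item By \eqref{eq:coords}, the entry $3+b_j[k]$ faces $4-a_i[k]$.
\item All other entries are at most 3.
\end{itemize}
Hence $\enc(q')$ has the same length as $x$ and is bitwise at most $x$. It arises from $y$ by deleting only zeroes. Align it with $x$ position by position. Then every position of $x$ has a partner, every zero of $x$ faces a zero, and every one of $y$ faces a one.

Clearly (2) implies (3). To show that (3) implies (1), fix a perfect alignment and consider a position $t$ with $q[t]>0$. The ones in cell $t$ of $q$ are consecutive, and all of them are matched. No zero of $x$ lies between two of their partners, because such a zero could not be matched. So the partners lie in a single cell of $p$. We denote its number by $f(t)$, and obtain
\begin{equation}\label{eq:fit}
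q[t]\le p[f(t)].
\end{equation}

\begin{claim}\label{cla:step}
If $t<t'$ are consecutive among the positions of non-zero entries of $q$, then $1\le f(t')-f(t)\le t'-t$.
\end{claim}
\begin{proof}
Alignments preserve order, and a cell of $p$ has fewer than $3+3$ ones, so $f(t')>f(t)$. Each of the cells $f(t),\dots,f(t')-1$ of $p$ has at least 8 zeroes, and all these zeroes are matched into the cells $t,\dots,t'-1$ of $q$. If $t'=t+1$, then at most $10<2\cdot8$ zeroes are available there. Otherwise $t'=t+2$, and at most $10+13<3\cdot 8$ zeroes are available.
\end{proof}

Consider the \emph{lag} $\lambda(t):=t-f(t)+f(0)$. It starts at $\lambda(0)=0$. By Claim~\ref{cla:step}, it is constant on each $Y(b_j)$ and grows by 0 or 1 across each entry 0 of $q$. By \eqref{eq:fit}, both $f(0)$ and $f(2dm+2)$ are multiples of $2d$, so the final lag is congruent to 2 modulo $2d$. As $d\ge2$, it is at least 2. Therefore the lag equals 1 on some $Y(b_j)$. With $i:=j+f(0)/(2d)$ this means
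\[
f(2d(j-1)+2k)=2d(i-1)+2k-1\qquad\text{for }1\le k\le d.
\]
Now \eqref{eq:coords} and \eqref{eq:fit} give $3+b_j[k]\le4-a_i[k]$ for all $k$, so $\langle a_i,b_j\rangle=0$.
\end{proof}

\section{Edit Distance}\label{sec:edit}

\begin{proof}[Proof of Theorem~\ref{thm:edit}]
Set $u:=\cdelx+\cdely-\cmatch$ and $v:=\cdelx+\cdely-\csubst$. An alignment with $\mu$ matches and $\sigma$ substitutions costs
\[
\cdelx|x|+\cdely|y|-(u\mu+v\sigma).
\]
So the task is to maximize the \emph{saving} $u\mu+v\sigma$. This task is symmetric in $x$ and $y$, so it does not matter which string is longer. The easy cases of the theorem are $u=v$ and $u,v\le0$. In both, the maximal saving is $\max\{u,0\}\cdot\min\{|x|,|y|\}$.

In all other cases $u\ne v$ and $\max\{u,v\}>0$. Complementing the bits of $y$ exchanges the roles of $u$ and $v$, so we may assume $u>v$ and $u>0$. If $v\le0$, then removing all substitutions from an alignment does not decrease its saving, so a negative $v$ can be replaced by $0$. Thus we may assume $u>v\ge0$.

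Take $x,y$ from Definition~\ref{def:strings}. Every alignment satisfies
\[
u\mu+v\sigma\;=\;(u-v)\mu+v(\mu+\sigma)\;\le\;(u-v)\big(\#_0(x)+\#_1(y)\big)+v|x|.
\]
An alignment as in Lemma~\ref{lem:perfect}.(2) achieves equality. Conversely, an alignment achieving equality is perfect, since $u>v$. By Lemma~\ref{lem:perfect}, the edit distance of $x$ and $y$ therefore decides the OV instance. An $\Oh(N^{2-\eps})$ algorithm, with $\eps\le1$ without loss of generality, would solve OV in time $\Oh((nd)^{2-\eps})$. This contradicts OVH and, by Lemma~\ref{lem:ov}, SETH.
\end{proof}

\section{Dynamic Time Warping}\label{sec:dtw}

Given an OV instance, append a coordinate that is 0 in every $a_i$ and 1 in every $b_j$. This changes no inner product. Let $d$ be the new dimension. The \emph{dummy} vector $s:=(0,\dots,0,1)$ satisfies $\langle s,b_j\rangle=1$ for all $j$.

\begin{defn}\label{def:curves}
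For $a,b\in\{0,1\}^d$, define the \emph{gadgets} $P(a):=\sym{00}\,P_{a[1]}\dots P_{a[d]}$ and $Q(b):=\sym0\,Q_{b[1]}\dots Q_{b[d]}$, where
\[
P_0:=\sym{22\,00\,2\,00},\qquad P_1:=\sym{2\,00\,22\,00},\qquad
Q_0:=\sym{1\,0\,1\,0},\qquad Q_1:=\sym{11\,0\,1\,0},
\]
and each digit is one entry. Set $G:=5d+4$, and let $Z$ consist of $G+1$ entries $\sym2$. Let $v_1,\dots,v_{n+2m}$ be the list of $m$ dummies, then $a_1,\dots,a_n$, then $m$ more dummies. The curves are
\begin{align*}
x&:=Z\;P(v_1)\;Z\;P(v_2)\;Z\;\dots\;Z\;P(v_{n+2m})\;Z,\\
y&:=\sym2\;\,Q(b_1)\;\,\sym2\;\,Q(b_2)\;\,\sym2\;\dots\;\sym2\;\,Q(b_m)\;\,\sym2.
\end{align*}
\end{defn}

\begin{lem}\label{lem:dtw}
There is an orthogonal pair if and only if $\dDTW(x,y)<2\#_0(x)-m(G-1)$.
\end{lem}

The curves have lengths $\Theta(nd)$ and $\Theta(md)$ and can be written down in linear time. For $m=n$, an $\Oh(N^{2-\eps})$ algorithm for DTW thus refutes OVH. For $m=\Theta(n^\alpha)$ and $d\le n^{o(1)}$ we have $|y|=|x|^{\alpha\pm o(1)}$, and an $\Oh((NM)^{1-\eps})$ algorithm solves OV in time $(nm)^{1-\eps+o(1)}+n^{1+o(1)}$, which refutes UOVH. With Lemma~\ref{lem:ov}, Theorems~\ref{thm:dtw} and~\ref{thm:unbalanced} follow.

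\begin{proof}[Proof of Lemma~\ref{lem:dtw}]
The curve $x$ has only the entries $\sym0$ and $\sym2$. Visiting a non-empty substring $z$ of $x$ with a single $\sym2$ of $y$ costs $2\#_0(z)$. We measure how much is saved by using a gadget instead:
\[
\gain(z,b):=2\#_0(z)-\dDTW(z,Q(b)).
\]
Note that $P(a)$ has $4d+2$ entries $\sym0$ and $3d$ entries $\sym2$, and that $G=2(4d+2)-3d$.

Suppose that $\langle a_i,b_j\rangle=0$. Any two gadgets $P(a)$ and $Q(b)$ have the same number of runs, so we can traverse them run by run. This costs 1 for each $\sym2$, plus 1 whenever a run $\sym2$ meets a run $\sym{11}$, for a total of $3d+\langle a,b\rangle$. Hence $\gain(P(a),b)\ge G-\langle a,b\rangle$. Now traverse $Q(b_j)$ with $P(a_i)$, the earlier gadgets of $y$ with distinct dummies on the left, and the later ones with distinct dummies on the right, in order. Visit the remaining $m+1$ non-empty pieces of $x$ with the $m+1$ entries $\sym2$ of $y$. The total cost is at most $2\#_0(x)-G-(m-1)(G-1)$, which is below the threshold.

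From now on suppose that there is no orthogonal pair.

\begin{claim}\label{cla:gain}
For every non-empty substring $z$ of $x$ and every $j$ we have $\gain(z,b_j)\le G-1$.
\end{claim}
\begin{proof}
Every visit of a $\sym2$ with an entry of $Q(b_j)$ costs at least 1, so
\[
\gain(z,b_j)\le\varphi(z):=2\#_0(z)-\#_2(z).
\]
We have $\varphi(P(a))=G$. Every non-empty prefix or suffix of $P(a)$ has $\varphi>0$, as each run of at most two $\sym2$s has $\sym{00}$ on both sides. So proper substrings of $P(a)$ have $\varphi<G$. Entries of $Z$ only decrease $\varphi$. If $z$ meets $r\ge2$ gadgets, then it contains $r-1$ copies of $Z$, and $\varphi(z)\le rG-(r-1)(G+1)<G$. Thus $\varphi(z)<G$ unless $z$ is exactly one gadget.

Gains are integers. So if the claim fails, then $z=P(a)$ for some $a\in\{s,a_1,\dots,a_n\}$, and some traversal of $P(a)$ and $Q(b_j)$ costs exactly $\#_2(P(a))$. This traversal visits each $\sym2$ exactly once, with a $\sym1$, and visits the $\sym0$s of $P(a)$ only with $\sym0$s. It therefore enters a new run in one curve exactly when it does so in the other, that is, it proceeds run by run. But $a[k]=b_j[k]=1$ for some $k$. There, the single $\sym2$ that starts $P_1$ is visited with both $\sym1$s that start $Q_1$, a contradiction.
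\end{proof}

Consider any traversal of $x$ and $y$, and let $z_j$ be the substring of $x$ visited with entries of $Q(b_j)$. These visits form a traversal of $z_j$ and $Q(b_j)$, so by Claim~\ref{cla:gain} they cost at least $2\#_0(z_j)-(G-1)$. Every $\sym0$ of $x$ that lies in no $z_j$ is visited with a $\sym2$ of $y$, at cost 2. Adding up, we count each visit at most once and each $\sym0$ of $x$ at least once. So the traversal costs at least $2\#_0(x)-m(G-1)$.
\end{proof}

\section{Framework}\label{sec:framework}

The proofs of Theorems~\ref{thm:dtw}--\ref{thm:unbalanced} are complete. As a supplement, we show that interleaving coordinates with neutral entries, as in Definition~\ref{def:strings}, removes one of the three levels from the proof of the framework theorem of~\cite{BK15}. We recall its setting for a distance measure $\delta$ on sequences.

The \emph{type} of a sequence consists of its length and its sum. \emph{Coordinate values} are sequences $\mathbf0_x,\mathbf1_x$ of equal type and $\mathbf0_y,\mathbf1_y$ of equal type with
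\[
\rho_1:=\delta(\mathbf1_x,\mathbf1_y)\;>\;\rho_0:=\delta(\mathbf0_x,\mathbf0_y)=\delta(\mathbf0_x,\mathbf1_y)=\delta(\mathbf1_x,\mathbf0_y).
\]
Consider lists $x_1,\dots,x_n$ of one type and $y_1,\dots,y_m$ of one type, with $m\le n$ and $\ell:=|x_1|+|y_1|$. Call $n$, $m$, and the two types the \emph{parameters}. An alignment of the lists costs $\delta(x_i,y_j)$ for each of its pairs $(i,j)$, and $\max_{i',j'}\delta(x_{i'},y_{j'})$ for each $j$ without a partner. For $0\le\Delta\le n-m$, the \emph{shift} by $\Delta$ is the alignment $\{(\Delta+j,j)\mid 1\le j\le m\}$. An \emph{alignment gadget} computes, in time $\Oh(n\ell)$, a sequence $x$ from the first list and the parameters, and a sequence $y$ from the second list and the parameters, such that
\[
\text{least cost of an alignment}\;\le\;\delta(x,y)-C\;\le\;\text{least cost of a shift}.
\]
It also computes the offset $C$. This offset and the types of $x$ and $y$ depend only on the parameters.\footnote{For $C$, this is implicit in the definition in~\cite{BK15} and is used in the proof there.} The gadget is \emph{unbalanced} if $|y|=\Oh(m\ell)$.

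\begin{thm}[{\cite[Theorem 3.3]{BK15}}]
Let $\delta$ have coordinate values and an alignment gadget, and let $\eps>0$ and $0<\alpha\le1$. Under OVH, $\delta(x,y)$ cannot be computed in time $\Oh(M^{2-\eps})$ for $|x|\le N$ and $|y|\le M\le N$, even if $M=N^{\alpha\pm o(1)}$. If the gadget is unbalanced, then UOVH excludes time $\Oh((NM)^{1-\eps})$ in the same setting.
\end{thm}
\begin{proof}
Write bits as coordinate values, and let $U(a)$ and $V(b)$ be the outputs of the gadget on the lists
\[
(1,0,0,a[1],0,a[2],\dots,0,a[d])\qquad\text{and}\qquad(1,0,b[1],0,b[2],\dots,0,b[d])
\]
of lengths $2d+2$ and $2d+1$. An alignment of these lists costs $(2d+1)\rho_0+h(\rho_1-\rho_0)$, where $h$ counts the pairs of two 1s and the entries of the second list without a partner. The shift by 0 has $h=1$, and the shift by 1 has $h=\langle a,b\rangle$. Any other alignment pairs the two leading 1s or leaves out an entry of the second list, so it has $h\ge1$. Hence there is a number $\tau$, independent of $a$ and $b$, such that $\delta(U(a),V(b))$ equals $\tau-(\rho_1-\rho_0)$ if $\langle a,b\rangle=0$, and $\tau$ otherwise.

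We finish as in~\cite{BK15}. Apply the gadget to the list $U(a_1),\dots,U(a_n)$ written twice and the list $V(b_1),\dots,V(b_m)$, obtaining $x$, $y$, and $C$. Without an orthogonal pair, every alignment costs $m\tau$. With one, some shift contains it and costs less. So the test $\delta(x,y)-C<m\tau$ decides OV. For the first statement take $m=n$, $M=\Theta(nd)$, and $N=\lceil M^{1/\alpha}\rceil$. For the second take $m=\Theta(n^\alpha)$, $N=\Theta(nd)$, and $M=\Theta(md)$.
\end{proof}

\section{Conclusion}

The quadratic hardness of binary edit distance is already present in a question without any costs: can all zeroes of one string and all ones of another be matched at the same time? The hardness of DTW on three values likewise comes from the equality case of a counting bound.

Our reductions do not produce alignment gadgets for these measures. Such gadgets remain useful because they can be nested, which yields lower bounds from the satisfiability of branching programs~\cite{AHVW16}. It would be interesting to know whether perfect alignments also give short proofs of those results.

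\begin{thebibliography}{99}
\small

\bibitem{ABV15} A.~Abboud, A.~Backurs, and V.~Vassilevska Williams. Tight hardness results for LCS and other sequence similarity measures. In \emph{FOCS}, 2015. arXiv:1501.07053.

\bibitem{AHVW16} A.~Abboud, T.~D. Hansen, V.~Vassilevska Williams, and R.~Williams. Simulating branching programs with edit distance and friends, or: a polylog shaved is a lower bound made. In \emph{STOC}, 2016. arXiv:1511.06022.

\bibitem{BI15} A.~Backurs and P.~Indyk. Edit distance cannot be computed in strongly subquadratic time (unless SETH is false). In \emph{STOC}, 2015. arXiv:1412.0348.

\bibitem{BI16} A.~Backurs and P.~Indyk. Which regular expression patterns are hard to match? In \emph{FOCS}, 2016. arXiv:1511.07070.

\bibitem{BDGK24} S.~Bhattacharya, S.~Dey, E.~Goldenberg, and M.~Kouck\'y. Many flavors of edit distance. arXiv:2410.09877, 2024.

\bibitem{BGK26} I.~Boneh, S.~Golan, and T.~Kociumaka. Dynamic time warping in the low-distance regime. arXiv:2609.40249, 2026.

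\bibitem{BK15} K.~Bringmann and M.~K\"unnemann. Quadratic conditional lower bounds for string problems and dynamic time warping. In \emph{FOCS}, 2015. arXiv:1502.01063.

\bibitem{BK18} K.~Bringmann and M.~K\"unnemann. Multivariate fine-grained complexity of longest common subsequence. In \emph{SODA}, 2018.

\bibitem{DKMS22} J.~D. Day, M.~Kosche, F.~Manea, and M.~L. Schmid. Subsequences with gap constraints: complexity bounds for matching and analysis problems. arXiv:2206.13896, 2022.

\bibitem{IP01} R.~Impagliazzo and R.~Paturi. On the complexity of $k$-SAT. \emph{J. Comput. Syst. Sci.}, 62(2):367--375, 2001.

\bibitem{Kus19} W.~Kuszmaul. Dynamic time warping in strongly subquadratic time: algorithms for the low-distance regime and approximate evaluation. In \emph{ICALP}, 2019. arXiv:1904.09690.

\bibitem{Kus21} W.~Kuszmaul. Binary dynamic time warping in linear time. Preprint, 2021.

\bibitem{RS20} A.~Rubinstein and Z.~Song. Reducing approximate longest common subsequence to approximate edit distance. In \emph{SODA}, 2020. arXiv:1904.05451.

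\bibitem{Wan26} J.~Wang. Fine-grained hardness of approximating dynamic time warping. arXiv:2610.09233, 2026.

\bibitem{Wil05} R.~Williams. A new algorithm for optimal 2-constraint satisfaction and its implications. \emph{Theor. Comput. Sci.}, 348(2--3):357--365, 2005.

\end{thebibliography}

\end{document}
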